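\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\D{{\mathcal D}}
\newcommand\Sy{{\mathcal S}}
\newcommand\up{{\mathbf u}}
\newcommand\dn{{\mathbf d}}
\newcommand\ct{\mathrm{ct}}
\newcommand\lt{\mathrm{lt}}
\newcommand\rt{\mathrm{rt}}
\newcommand\odr{\mathrm{or}}
\newcommand\er{\mathrm{er}}
\newcommand\cmt{\mathrm{cmt}}
\newcommand\ret{\mathrm{ret}}

\title{A short proof of the Elizalde--Deutsch theorem on Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the zigzag maps of Elizalde and Deutsch are
bijections on Dyck paths which turn tunnel statistics into hills, rises
and returns. The proof rests on one lemma, describing what happens when
two steps are read in the opposite order. No inverse has to be
constructed: the lemma shows that each map is a product of involutions.

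We also recover the extension to circular reading orders and the
application to fixed points of restricted permutations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Tunnels of Dyck paths were introduced in \cite{Eli} to keep track of
fixed points and excedances in 132-avoiding permutations. Elizalde and
Deutsch \cite{ED} found that reading a path alternately from its two ends
converts tunnel statistics into familiar ones. Their main result
\cite[Theorems 2 and 5]{ED} is that this reading defines a bijection
$\Phi$, and more generally bijections $\Phi_r$ with $\Phi_0=\Phi$, under
which four pairs of statistics correspond. For a recent application, see
\cite{HSZ}.

The proofs that we know go through an algorithm for the inverse map. In
\cite{ED} it is a labelling procedure, whose verification and adaptation
to $\Phi_r$ are left to the reader. The statistics are then treated using
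two factorization lemmas and the inverse maps. Limanta, Tang and Tjandra
\cite[Section 4]{LTT} prove bijectivity in detail, for a larger family of
reading orders. They pass to chord diagrams, give an algorithm that
rebuilds the chords, and check that it is well defined, that its output
is noncrossing, and that this output is a preimage.

In Section~\ref{sec:bij} we vary the reading order instead. Reading from
left to right gives the identity, and a small change in the order composes
the map with an involution. This removes the algorithm and all of its
verifications. In Section~\ref{sec:prop} we obtain the four
correspondences for all $r$ at once. The one for hills is already
contained in the lemma that gives bijectivity, and no factorization lemma
is needed. These two sections use only the definitions in
Section~\ref{sec:prelim}, and they complete the proof.
Sections~\ref{sec:gen} and~\ref{sec:perm} derive two known consequences.

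The involutions we use are those of Bender and Knuth \cite{BK}, in the
case of two-row standard tableaux; see \cite{SW} for their action on
paths. Changing a reading order by local moves is also the principle
behind cylindrical growth diagrams \cite{Spe,Wes}, although we have not
seen it applied to $\Phi$. The link between heights and unmatched steps
appears in \cite{LTT}, and our argument for rises is essentially the one
in \cite{ED}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\D_n$ be the set of \emph{Dyck paths} from $(0,0)$ to $(2n,0)$, that
is, paths with steps $\up=(1,1)$ and $\dn=(1,-1)$ that stay weakly above
the $x$-axis. We identify them with their \emph{Dyck words}. A
\emph{factor} of a path is a block of consecutive steps. If it runs from
$x=a$ to $x=b$, its \emph{midpoint} is at $x=(a+b)/2$.

A \emph{multitunnel} of $D\in\D_n$ is a nonempty factor that is a Dyck
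word. A \emph{tunnel} is a factor $\up A\dn$ where $A$ is a Dyck word. (In
\cite{ED} these factors are represented by the horizontal segments joining
their endpoints.) The first and last steps of a tunnel are said to be
\emph{matched}. This is the usual matching of parentheses: every step has
exactly one match, and a factor is a Dyck word if and only if it contains
the match of each of its steps.

A \emph{hill} is a factor $\up\dn$ that starts on the $x$-axis. An
\emph{arch} is a factor between two consecutive visits to the axis, and
its last step is a \emph{return}. With the steps numbered $1,\dots,2n$, an
up-step is an \emph{odd rise} or an \emph{even rise} according to the
parity of its number. As in \cite{ED}, a hill is located by its top, an
up-step by its right end, and an arch by its left end.

Let $1\le k<2n$. Exchanging steps $k$ and $k+1$ of a Dyck path can change
only its height at $x=k$, and this height becomes negative exactly when
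the two steps form a hill. Let $\tau_k:\D_n\to\D_n$ exchange these steps
unless they form a hill, in which case it does nothing. Since $\tau_k$
makes the exchange precisely when the result is in $\D_n$, it is an
involution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bijection}\label{sec:bij}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a word $w=w_1\cdots w_{2n}$ in the letters $L$ and $R$. Read the steps
of $D\in\D_n$ one by one, taking at time $k$ the leftmost unread step if
$w_k=L$, and the rightmost one if $w_k=R$. Each time, write $\up$ if the
match of this step is still unread, and $\dn$ otherwise. Call the
resulting path $F_w(D)$. The maps of Elizalde and Deutsch are
$$\Phi_r=F_w \quad\text{for}\quad w=L^{2r}(LR)^{n-r}\qquad(0\le r\le n),$$
and $\Phi=\Phi_0$. Thus $\Phi_r$ copies $2r$ steps and reads the rest in
zigzag. For $r>n$ it copies the whole path.

The height of $F_w(D)$ at $x=k$ is the number of matched pairs of which
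exactly one step has been read by time $k$. Hence $F_w(D)\in\D_n$, and
\begin{equation}\label{axis}\tag{$*$}
\begin{gathered}
F_w(D)\text{ meets the axis at }x=k\text{ if and only if}\\
\text{the factor of $D$ still unread after time $k$ is a Dyck word.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem}
Suppose that $w_k\ne w_{k+1}$, and let $w'$ be $w$ with these two letters
exchanged. Then, for every $D\in\D_n$,
\begin{enumerate}
\item[(a)] the steps of $D$ read at times $k$ and $k+1$ are matched with
each other if and only if steps $k$ and $k+1$ of $F_w(D)$ form a hill;
\item[(b)] $F_{w'}(D)=\tau_k(F_w(D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the factor still unread after time $k-1$. The two readings
differ only in the order in which they take the two end steps of $B$. So
$F_w(D)$ and $F_{w'}(D)$ agree outside positions $k$ and $k+1$.

If the end steps of $B$ are matched with each other, both paths have
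$\up\dn$ in these positions, so they are equal. Moreover $B$ is a Dyck
word, so this $\up\dn$ is a hill by \eqref{axis}.

Otherwise, each end step produces the same letter in both readings, so
$F_{w'}(D)$ is $F_w(D)$ with steps $k$ and $k+1$ exchanged. These steps do
not form a hill of $F_w(D)$, because $F_{w'}(D)$ is a Dyck path.
\end{proof}

\begin{theorem}\label{th:bij}
Every $F_w$ is a product of the involutions $\tau_k$. In particular, every
$\Phi_r$ is a bijection from $\D_n$ to itself.
\end{theorem}

\begin{proof}
We use induction on the number of $R$'s in $w$. If there are none, $F_w$
is the identity. Otherwise, move the last $R$ to the end of $w$, one place
at a time. By Lemma~\ref{lem}(b), each move composes the map with some
$\tau_k$. Now change this $R$ into an $L$. That has no effect on the map,
since only one step remains to be read at time $2n$.
\end{proof}

The proof gives an explicit product. Compose maps from right to left, and
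put $c_p=\tau_p\tau_{p+1}\cdots\tau_{2n-1}$, with $c_{2n}$ the identity.
If the $R$'s of $w$ are in positions $p_1<\dots<p_m$, then
$F_w=c_{p_m}\cdots c_{p_1}$. Therefore
$$\Phi_r=c_{2n}\,c_{2n-2}\cdots c_{2r+2},$$
and $\Phi_r^{-1}$ is the product of the same involutions in reverse order.
For example, when $n=3$ the map $\tau_5$ is trivial and
$\Phi=\tau_4\tau_2\tau_3\tau_4$, so that $\Phi(\mathbf{ududud})$ is
computed by
$$\mathbf{ududud}\xrightarrow{\tau_4}\mathbf{uduudd}
\xrightarrow{\tau_3}\mathbf{uduudd}\xrightarrow{\tau_2}\mathbf{uududd}
\xrightarrow{\tau_4}\mathbf{uuddud}.$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of $\Phi_r$}\label{sec:prop}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[{\cite[Theorem 5]{ED}}]\label{th:main}
For $r\ge0$, $D\in\D_n$ and $D'=\Phi_r(D)$, the following hold.
\begin{enumerate}
\item The number of tunnels of $D$ with midpoint at $x=n+r$ is the number
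of hills of $D'$ in $x>2r$.
\item The number of tunnels of $D$ with midpoint in $x>n+r$ is the number
of even rises of $D'$ in $x>2r$.
\item The number of tunnels of $D$ with midpoint in $x\le n+r$ is the
number of odd rises of $D'$ in $x>2r$ plus the number of up-steps of $D'$
in $x\le 2r$.
\item The number of multitunnels of $D$ with midpoint at $x=n+r$ is the
number of arches of $D'$ in $x\ge 2r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r\ge n$, both sides of (3) are $n$ and the other numbers are $0$.
Otherwise, for $r\le k<n$, let $B_k$ be the factor of $D$ still unread
after time $2k$. It runs from $x=k+r$ to $x=2n-k+r$, so
$B_r,\dots,B_{n-1}$ are exactly the nonempty factors with midpoint at
$x=n+r$. The first and last steps of $B_k$ produce steps $2k+1$ and $2k+2$
of $D'$.

By Lemma~\ref{lem}(a), $B_k$ is a tunnel if and only if a hill of $D'$
starts at $x=2k$. By \eqref{axis}, $B_k$ is a multitunnel if and only if
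an arch of $D'$ starts at $x=2k$. As hills and arches can start only at
even $x$, this proves (1) and (4).

Step $2k+2$ of $D'$ is an up-step if and only if the last step of $B_k$ is
matched with an interior step of $B_k$. This means that it ends a tunnel
shorter than $B_k$, or equivalently, a tunnel with midpoint in $x>n+r$.
Any tunnel with such a midpoint ends to the right of $x=n+r$, and so it
shares its last step with exactly one $B_k$. This proves (2). Subtracting
both sides of (2) from $n$ gives (3).
\end{proof}

Write $\lt$, $\ct$ and $\rt$ for the numbers of tunnels whose midpoint
satisfies $x<n$, $x=n$ and $x>n$, respectively, and $\cmt$ for the number
of multitunnels with midpoint at $x=n$. Write $h$, $\odr$, $\er$ and
$\ret$ for the numbers of hills, odd rises, even rises and returns. The
case $r=0$ reads as follows.

\begin{corollary}[{\cite[Theorem 2]{ED}}]
The map $\Phi$ is a bijection, and $D'=\Phi(D)$ satisfies
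\begin{gather*}
\ct(D)=h(D'),\qquad \rt(D)=\er(D'),\\
\lt(D)+\ct(D)=\odr(D'),\qquad \cmt(D)=\ret(D').
\end{gather*}
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalizations}\label{sec:gen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rule for writing $\up$ or $\dn$ makes sense for any order of reading
the positions $1,\dots,2n$. Place these positions on a circle, and call an
order \emph{circularly connected} if the positions read so far always form
an arc. It is shown in \cite{LTT} that exactly these orders give
bijections. The half of that result which extends \cite{ED} follows from
Theorem~\ref{th:bij}.

\begin{corollary}[\cite{LTT}]
Every circularly connected order gives a bijection from $\D_n$ to itself.
\end{corollary}

\begin{proof}
Identify Dyck paths with noncrossing perfect matchings on the circle, and
let $\rho$ be the bijection that adds $1$ to every position modulo $2n$.
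If the order starts at $a$, rotate both the matching and the order by
$1-a$. Position $1$ is now read first, and from then on the unread
positions form an interval of $\{2,\dots,2n\}$, which loses one of its
ends each time. So the map is $F_w\circ\rho^{1-a}$ for some $w$.
\end{proof}

Note that $\rho$ is itself $F_w$ for $w=RL^{2n-1}$. For this word our
product is $\rho=\tau_1\cdots\tau_{2n-1}$, which is White's theorem
relating rotation of matchings to promotion of tableaux (see \cite{SW}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connection to pattern-avoiding permutations}\label{sec:perm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Sy_n(\sigma)$ be the set of permutations of $\{1,\dots,n\}$ with no
subsequence in the same relative order as $\sigma$. For completeness we
include the following application, whose case $r=0$ is due to Robertson,
Saracino and Zeilberger \cite{RSZ}. The deduction follows \cite{ED}, and
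the two encodings in it are, up to symmetry, those of \cite{Kra,Eli}.

\begin{theorem}[{\cite[Theorem 9]{ED}}]
For $r,n\ge0$, the statistic $\#\{i:\pi_i=i+r\}$ on $\Sy_n(132)$ has the
same distribution as the statistic $\#\{i>r:\pi_i=i\}$ on $\Sy_n(321)$.
\end{theorem}

\begin{proof}
A nonempty permutation $\pi=\alpha\,n\,\beta$ avoids 132 if and only if
$\alpha$ and $\beta$ do and every entry of $\alpha$ exceeds every entry of
$\beta$. Let $a$ and $b$ be their lengths, and let $\bar\alpha$ be
$\alpha$ with $b$ subtracted from each entry. The rule
$\varphi(\pi)=\varphi(\beta)\,\up\,\varphi(\bar\alpha)\,\dn$, with the
empty permutation sent to the empty path, defines a bijection
$\Sy_n(132)\to\D_n$. The multiset of midpoints of the tunnels of
$\varphi(\pi)$ consists of the numbers $n+\pi_i-i$, by induction. Indeed,
the entry $n$ and the new tunnel both give $n+b$, the numbers coming from
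$\beta$ are unchanged on both sides, and those coming from $\bar\alpha$
increase by $2b+1$ on both sides.

For $\pi\in\Sy_n(321)$, let $m_0=0$ and $m_i=\max(\pi_1,\dots,\pi_i)$. It
is classical \cite{Kra} that
$\Psi(\pi)=\up^{m_1-m_0}\dn\cdots\up^{m_n-m_{n-1}}\dn$ defines a bijection
$\Sy_n(321)\to\D_n$. This path has a hill at $x=2i-1$ if and only if
$m_{i-1}=i-1$ and $m_i=i$. These equalities force $\pi_i=i$. Conversely,
they hold when $\pi_i=i$, since a larger entry before position $i$ would
force a smaller one after it, creating a 321.

By Theorems~\ref{th:bij} and~\ref{th:main}(1), the bijection
$\Psi^{-1}\circ\Phi_r\circ\varphi$ takes the first statistic to the
second.
\end{proof}

\end{document}
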